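\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Conf}{\mathit{Conf}}
\renewcommand{\arraystretch}{1.25}

\title[Sinha's spectral sequence in codimension one]{Sinha's spectral sequence in codimension one and pointwise products of cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Moriya's theorem on Sinha's cohomology spectral sequence for long knots modulo immersions in the plane. The theorem says that $d_2$ is non-zero in bidegree $(-4,2)$ exactly when the characteristic is $2$, and that $d_3$ is non-zero in bidegree $(-5,3)$ in characteristic $3$. We work directly with singular cochains. All bounding cochains are built from pointwise products of $1$-cocycles, and both non-zero differentials come from the identity $x^p=x$ in the prime field. The vanishing statement follows from a reflection of the plane.
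\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sinha \cite{sinha} built a cosimplicial space $\KK_d^\bullet$ from compactified configuration spaces of $\RR^d$. For $d\geq 4$ it models the space of long knots modulo immersions. For $d=2$, the case of codimension one, its cohomology spectral sequence carries obstructions to formality of the little $2$-disks operad. The purpose of this paper is to give an elementary proof of the following theorem of Moriya \cite[Theorem 1.1]{moriya}.

\begin{thm}[Theorems \ref{Tch2}, \ref{Tch3} and Proposition \ref{Peven}]\label{Tmain}
Let $\EE_r$ be the cohomology spectral sequence of $\KK_2^\bullet$ over a field $\kk$ (see Definitions \ref{DK}, \ref{Dss}).
\begin{enumerate}
\item If $\operatorname{char}\kk=2$, then $d_2$ is non-zero on $\EE_2^{-4,2}$.
\item If $\operatorname{char}\kk\neq 2$, then $d_2$ is zero on $\EE_2^{-4,2}$.
\item If $\operatorname{char}\kk=3$, then $d_3$ is non-zero on $\EE_3^{-5,3}$.
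\end{enumerate}
\end{thm}

Part 1 goes back, in dual form, to an obstruction that Salvatore \cite{salvatore} computed with the cells of the cacti operad. For parts 1 and 3 we use the same cohomology classes as \cite{moriya}, where they are identified with divided products in the sense of Turchin \cite{turchin}. The consequences of the theorem for planar non-formality are derived in \cite{moriya}, and we do not repeat them. It is also known, from a theorem of Goodwillie and an observation of Salvatore, that the sequence fails to collapse in every positive characteristic; see the accounts in \cite{moriya,MS}. None of these results is used below.

Moriya's proof passes through the punctured knot model and a point-set form of Atiyah duality to a \v{C}ech complex of Thom spaces, where bounding chains are constructed geometrically. We need no change of model. By construction, the space $\KK_2^n$ lies in a torus, and the cofaces only copy coordinates or insert a constant. One cocycle on the circle therefore gives representatives $x_{jk}$ of all the standard generators of cohomology, strictly compatible with the cofaces.

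The remaining obstacle is that the cup product of cochains is not commutative. For $d=2$, however, the $x_{jk}$ are functions on paths, so they can also be multiplied \emph{pointwise}. This product is strictly commutative and supplies all the bounding cochains we need: one in characteristic $2$ and two in characteristic $3$. In characteristic $p$ the computation ends, up to sign, with
\[
\delta(x_{12}^{p-1}x_{13})=x_{12}^p=x_{12},
\]
where $\delta$ is the alternating sum of the faces. So Fermat's little theorem identifies the value of the differential. The $3$-term relation is never used. Part 2 needs no computation, because complex conjugation acts with opposite signs on the source and the target of $d_2$.

The tools are not new. The pointwise product is Steenrod's $\cup_1$-product \cite{steenrod} in degree one. Coboundaries of polynomials in $1$-cocycles are studied systematically by Porter--Suciu \cite{PS}. The argument for part 2 is the most elementary case of the weight arguments of Cirici--Horel \cite{CH} and Boavida de Brito--Horel \cite{BH}; the relevance of \cite{CH} at odd primes is pointed out at the end of \cite{salvatore}. A related phenomenon, the non-formality of some diagrams of tori in positive characteristic, is treated by other means in \cite{ST}. Our contribution is to show that these tools suffice for Theorem \ref{Tmain}.

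Section \ref{Sss} recalls the spectral sequence, and section \ref{Sprod} introduces the cochains. Sections \ref{Sch2}, \ref{Seven} and \ref{Sch3} treat the three parts of the theorem in order. Section \ref{Sp}, which is not needed for the theorem, explains why such cochains exist for every prime.

\subsection{Notation and Terminology}
We write $C^*(X)$ and $H^*(X)$ for singular cochains and cohomology with coefficients in $\kk$, and $d$ for the coboundary. For $1$-cochains $f,g$, juxtaposition always means the pointwise product, $(fg)(\gamma)=f(\gamma)g(\gamma)$. This is again a $1$-cochain, and powers are understood in the same way. Cup products of $1$-cochains are written with bars:
\[
[f_1|\cdots|f_q]=f_1\cup\cdots\cup f_q\in C^q(X).
\]
Thus $d[f|g]=df\cup g-f\cup dg$. Both products commute with pullbacks. For cohomology classes, juxtaposition is the usual cup product.

\section{The spectral sequence}\label{Sss}

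\begin{defi}[{\cite[sections 3 and 4]{sinha}}]\label{DK}
Identify $\RR^2$ with $\CC$ so that Sinha's base direction is $1\in S^1$. The space $\KK(n)=\KK_2^n$ is the closure of the image of the map
\[
\Conf_n(\CC)\longrightarrow (S^1)^{\binom n2},\qquad
(y_1,\dots,y_n)\longmapsto\Bigl(\frac{y_j-y_k}{|y_j-y_k|}\Bigr)_{1\leq j<k\leq n}
\]
from the ordered configuration space. Let $u_{jk}:\KK(n)\to S^1$ be the coordinates. Put $\sigma_i(j)=j$ for $j\leq i$ and $\sigma_i(j)=j-1$ for $j>i$. The cofaces $d^i:\KK(n-1)\to\KK(n)$, $0\leq i\leq n$, are given by
\begin{equation}\label{Ecoface}
u_{jk}\circ d^i=
\begin{cases}
u_{\sigma_i(j)\sigma_i(k)} & \text{if } 1\leq\sigma_i(j)<\sigma_i(k)\leq n-1,\\
1 & \text{otherwise.}
\end{cases}
\end{equation}
A codegeneracy forgets the coordinates that involve one label.
\end{defi}

In particular, $\KK(1)$ is a point and $\KK(2)=S^1$. Let $g_{jk}\in H^1(\KK(n))$ be the pullback by $u_{jk}$ of the standard generator of $H^1(S^1)$. We use one classical fact:
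\begin{equation}\label{Egen}
\text{the algebra $H^*(\KK(n))$ is generated by the classes $g_{jk}$.}
\end{equation}
This is Arnold's theorem \cite{arnold} for $\Conf_n(\CC)$, and the map $\Conf_n(\CC)\to\KK(n)$ is a homotopy equivalence \cite[section 4]{sinha}.

\begin{defi}\label{Dss}
Put $\delta_i=(d^i)^*$ and $\delta=\sum_{i=0}^n(-1)^i\delta_i:C^q(\KK(n))\to C^q(\KK(n-1))$. The commuting differentials $d$ and $\delta$ make $C^*(\KK(\bullet))$ a double complex. Its filtration by $n$ gives \emph{Sinha's spectral sequence}, with
\[
\EE_1^{-n,q}=H^q(\KK(n)),\qquad d_1=\delta,\qquad
d_r:\EE_r^{-n,q}\to\EE_r^{-n+r,\,q-r+1}.
\]
\end{defi}

One may also divide by the images of the degeneracies, as in \cite{moriya}. By the normalization theorem for simplicial vector spaces, the quotient map is an isomorphism from $\EE_2$ on.

\begin{lem}\label{Lzigzag}
Let $z_q\in C^q(\KK(q+2))$, $1\leq q\leq r$, be cochains with
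\[
dz_r=0,\qquad \delta z_{q+1}=dz_q\quad(1\leq q<r).
\]
Then the class of $z_r$ survives to $\EE_r^{-r-2,r}$, and $d_r$ sends it to the class of $\pm\delta z_1$ in $\EE_r^{-2,1}$.
\end{lem}

\begin{proof}
For suitable signs, the total differential of $z_r\pm z_{r-1}\pm\cdots\pm z_1$ telescopes to $\pm\delta z_1$. The claim is then the definition of $d_r$ (see \cite[\S14]{BT}).
\end{proof}

\begin{lem}\label{Ltarget}
The class $g_{12}\in H^1(\KK(2))$ defines a non-zero element of $\EE_2^{-2,1}$.
\end{lem}

\begin{proof}
It is a non-zero $d_1$-cycle, since $\KK(2)=S^1$ and $H^1(\KK(1))=0$. By \eqref{Egen}, $H^1(\KK(3))$ is spanned by $g_{23},g_{13},g_{12}$. By \eqref{Ecoface}, these are sent to $g_{12}$ by the pairs of faces $(\delta_0,\delta_1)$, $(\delta_1,\delta_2)$, $(\delta_2,\delta_3)$ respectively, and to zero by the other faces. Hence $d_1=0$ on $H^1(\KK(3))$.
\end{proof}

\section{Pointwise products of cocycles}\label{Sprod}

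\begin{defi}
For a path $\gamma$ in $S^1$, choose a lift $\tilde\gamma$ along the covering $\RR\to \RR/\mathbb{Z}=S^1$ and set
\[
\omega(\gamma)=\lfloor\tilde\gamma(1)\rfloor-\lfloor\tilde\gamma(0)\rfloor\in\kk .
\]
This is a cocycle representing the standard generator of $H^1(S^1)$. It vanishes on constant paths and takes values in the prime field. We put
\[
x_{jk}=u_{jk}^*\omega\in C^1(\KK(n)),
\]
a cocycle representing $g_{jk}$. We abbreviate $[x_{13}|x_{24}]$ to $[13|24]$, and similarly for other cup products of the $x_{jk}$.
\end{defi}

By \eqref{Ecoface}, the following holds on the level of cochains:
\begin{equation}\label{Eface}
\delta_ix_{jk}=
\begin{cases}
x_{\sigma_i(j)\sigma_i(k)} & \text{if } 1\leq\sigma_i(j)<\sigma_i(k)\leq n-1,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Each $\delta_i$ preserves both products. So $\delta_0$ kills any monomial in the $x_{jk}$ that involves the label $1$, and $\delta_n$ kills any that involves the label $n$. Every monomial to which we apply $\delta$ in sections \ref{Sprod}--\ref{Sch3} involves both labels. We therefore record only the faces $\delta_i$ with $0<i<n$, which merge the labels $i$ and $i+1$.

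\begin{lem}\label{Lcobound}
For $1$-cocycles $a,b$ on any space, we have
\begin{align}
d(ab)&=-[a|b]-[b|a],\label{Equad}\\
d(a^2b)&=-[a^2|b]-[b|a^2]-2[ab|a]-2[a|ab].\label{Ecubic}
\end{align}
\end{lem}

\begin{proof}
Let $v$ be a tuple of $1$-cocycles, and let $v',v''$ be its values on the edges $01$ and $12$ of a singular $2$-simplex $\tau$. Its value on the edge $02$ is $v'+v''$. So for any polynomial $f$,
\begin{equation}\label{Epoly}
\bigl(d\,f(v)\bigr)(\tau)=f(v')+f(v'')-f(v'+v'').
\end{equation}
Expand the right hand side for $f=ab$ and $f=a^2b$, and use $[f_1(v)|f_2(v)](\tau)=f_1(v')f_2(v'')$.
\end{proof}

\begin{lem}\label{Lfermat}
If $\operatorname{char}\kk=p>0$, the cochain $x_{12}^{p-1}x_{13}\in C^1(\KK(3))$ satisfies $\delta(x_{12}^{p-1}x_{13})=x_{12}$.
\end{lem}

\begin{proof}
The face $\delta_1$ kills $x_{12}$, and $\delta_2$ sends both $x_{12}$ and $x_{13}$ to $x_{12}$. So the left hand side is $x_{12}^p$. This equals $x_{12}$, whose values lie in $\mathbb{F}_p$.
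\end{proof}

\section{The differential $d_2$ in characteristic 2}\label{Sch2}

\begin{thm}\label{Tch2}
If $\operatorname{char}\kk=2$, the class $g_{14}g_{23}+g_{13}g_{24}+g_{12}g_{34}$ survives to $\EE_2^{-4,2}$, and $d_2$ sends it to $g_{12}\neq0$.
\end{thm}

\begin{proof}
The class is represented by the cocycle $z_2=[14|23]+[13|24]+[12|34]$. By \eqref{Eface}, its terms have the following faces.
\[
\begin{array}{c|ccc}
 & \delta_1 & \delta_2 & \delta_3\\ \hline
{}[14|23] & [13|12] & 0 & [13|23]\\
{}[13|24] & [12|13] & [12|23] & [13|23]\\
{}[12|34] & 0 & [12|23] & 0
\end{array}
\]
Each of the last two columns sums to zero. By \eqref{Equad}, $\delta z_2=[13|12]+[12|13]=dz_1$ for $z_1=x_{12}x_{13}$. By Lemma \ref{Lfermat}, $\delta z_1=x_{12}$. Lemmas \ref{Lzigzag} and \ref{Ltarget} finish the proof.
\end{proof}

\section{The differential $d_2$ in characteristic $\neq2$}\label{Seven}

Part 2 of Theorem \ref{Tmain} is a special case of the following.

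\begin{prop}\label{Peven}
If $\operatorname{char}\kk\neq2$, then $d_r=0$ on all of $\EE_r$ for every even $r\geq 2$.
\end{prop}

\begin{proof}
Complex conjugation of the torus $(S^1)^{\binom n2}$ preserves the image of $\Conf_n(\CC)$, hence its closure $\KK(n)$. It commutes with the codegeneracies, and also with the cofaces \eqref{Ecoface} because $\bar 1=1$. So it induces an automorphism $T$ of the spectral sequence. We have $Tg_{jk}=-g_{jk}$. By \eqref{Egen}, $T$ acts by $(-1)^q$ on $\EE_1^{-n,q}$, and therefore on the subquotient $\EE_r^{-n,q}$. Since $d_r$ lowers $q$ by $r-1$, the equation $Td_r=d_rT$ gives $(-1)^{r-1}d_r=d_r$. For even $r$ this reads $2d_r=0$.
\end{proof}

\section{The differential $d_3$ in characteristic 3}\label{Sch3}

In this section $\operatorname{char}\kk=3$, so \eqref{Equad} gives $d(a^2)=[a|a]$ for every $1$-cocycle $a$.

\begin{defi}
Define $z_q\in C^q(\KK(q+2))$ for $q=3,2,1$ by
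\begin{align*}
z_3&=-[13|23|45]+[14|24|35]+[14|25|34]+[15|24|34],\\
z_2&=[x_{12}^2|x_{34}]-[x_{13}^2|x_{24}]+[x_{13}x_{14}|x_{23}]+[x_{13}|x_{23}x_{24}]-[x_{14}|x_{23}^2],\\
z_1&=-x_{12}^2x_{13}.
\end{align*}
\end{defi}

\begin{lem}\label{Lfirst}
We have $\delta z_3=dz_2$.
\end{lem}

\begin{proof}
The terms of $z_3$ have the following faces.
\[
\begin{array}{r|cccc}
 & \delta_1 & \delta_2 & \delta_3 & \delta_4\\ \hline
-[13|23|45] & -[12|12|34] & 0 & -[13|23|34] & 0\\
{}[14|24|35] & [13|13|24] & [13|23|24] & [13|23|34] & [14|24|34]\\
{}[14|25|34] & [13|14|23] & [13|24|23] & 0 & [14|24|34]\\
{}[15|24|34] & [14|13|23] & [14|23|23] & 0 & [14|24|34]
\end{array}
\]
Thus $\delta_3z_3=0$ and $\delta_4z_3=3[14|24|34]=0$, and
\begin{align*}
\delta z_3={}&[12|12|34]-[13|13|24]-\bigl([13|14|23]+[14|13|23]\bigr)\\
&+\bigl([13|23|24]+[13|24|23]\bigr)+[14|23|23].
\end{align*}
By \eqref{Equad} and the Leibniz rule, these five summands are the coboundaries of the five summands of $z_2$, in the same order.
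\end{proof}

\begin{lem}\label{Lsecond}
We have $\delta z_2=dz_1$.
\end{lem}

\begin{proof}
On $\KK(3)$ write $a=x_{12}$, $b=x_{13}$, $c=x_{23}$. The terms of $z_2$ have the following faces.
\[
\begin{array}{r|ccc}
 & \delta_1 & \delta_2 & \delta_3\\ \hline
{}[x_{12}^2|x_{34}] & 0 & [a^2|c] & 0\\
-[x_{13}^2|x_{24}] & -[a^2|b] & -[a^2|c] & -[b^2|c]\\
{}[x_{13}x_{14}|x_{23}] & [ab|a] & 0 & [b^2|c]\\
{}[x_{13}|x_{23}x_{24}] & [a|ab] & 0 & [b|c^2]\\
-[x_{14}|x_{23}^2] & -[b|a^2] & 0 & -[b|c^2]
\end{array}
\]
Each of the last two columns sums to zero. By \eqref{Ecubic} and $2=-1$,
\[
\delta z_2=[a^2|b]+[b|a^2]-[ab|a]-[a|ab]=-d(a^2b)=dz_1.\qedhere
\]
\end{proof}

\begin{thm}\label{Tch3}
If $\operatorname{char}\kk=3$, the class
\[
-g_{13}g_{23}g_{45}+g_{14}g_{24}g_{35}+g_{14}g_{25}g_{34}+g_{15}g_{24}g_{34}
\]
survives to $\EE_3^{-5,3}$, and $d_3$ sends it to $\pm g_{12}\neq0$.
\end{thm}

\begin{proof}
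The class is represented by the cocycle $z_3$, and $\delta z_1=-x_{12}$ by Lemma \ref{Lfermat}. By Lemmas \ref{Lfirst}, \ref{Lsecond} and \ref{Lzigzag}, it survives to $\EE_3$ and its image under $d_3$ is $\pm g_{12}$. Proposition \ref{Peven} gives $\EE_3=\EE_2$, so this image is non-zero by Lemma \ref{Ltarget}.
\end{proof}

This completes the proof of Theorem \ref{Tmain}.

\section{Other positive characteristics}\label{Sp}

If one does not ask for explicit classes, the tables above can be replaced by the K\"unneth theorem. The argument then applies to every prime.

\begin{prop}\label{Pp}
If $\operatorname{char}\kk=p>0$, then $d_r:\EE_r^{-r-2,r}\to\EE_r^{-2,1}$ is non-zero for some $r$ with $2\leq r\leq p$.
\end{prop}

\begin{proof}
Let $I_n$ be the space of polynomials without constant term in indeterminates $X_{jk}$, $1\leq j<k\leq n$. Let faces and degeneracies act by substitution on the $X_{jk}$ as they do on the $u_{jk}$, with $0$ in place of the constant $1$. This makes $I_\bullet$ a simplicial vector space. Define
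\[
df=f(X')+f(X'')-f(X'+X'')\in I_n\otimes I_n\qquad(f\in I_n),
\]
where $X'=X\otimes1$ and $X''=1\otimes X$, and extend $d$ to tensor powers by the graded Leibniz rule. This is the cobar complex of the polynomial coalgebra, so $d^2=0$. The faces are linear substitutions, so $d\delta=\delta d$. By \eqref{Eface} and \eqref{Epoly}, the evaluation
\[
I_n^{\otimes q}\to C^q(\KK(n)),\qquad f_1\otimes\cdots\otimes f_q\mapsto[f_1(x)|\cdots|f_q(x)]
\]
commutes with $d$ and $\delta$.

Let $W^q_n\subset I_n^{\otimes q}$ be the part of total polynomial degree $p$. It is a direct summand of the double complex, and it vanishes for $q>p$. Since $I_0=I_1=0$, the Eilenberg--Zilber and K\"unneth theorems give $H_n(W^q_\bullet,\delta)=0$ for $n<2q$.

Put $w_1=X_{12}^{p-1}X_{13}\in W^1_3$. Then $d\delta w_1=d(X_{12}^p)=0$. Suppose $w_q\in W^q_{q+2}$ satisfies $d\delta w_q=0$. Then $dw_q\in W^{q+1}_{q+2}$ is a $\delta$-cycle, and $q+2<2(q+1)$. So $dw_q=\delta w_{q+1}$ for some $w_{q+1}\in W^{q+1}_{q+3}$, and $d\delta w_{q+1}=0$. We obtain $w_1,\dots,w_p$, and $dw_p=0$ because $W^{p+1}_\bullet=0$. After evaluation, Lemmas \ref{Lzigzag} and \ref{Lfermat} show that $g_{12}$ is zero in $\EE_{p+1}^{-2,1}$. It is non-zero in $\EE_2^{-2,1}$ by Lemma \ref{Ltarget}, and the claim follows.
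\end{proof}

\begin{rem}
For $p=2$, Proposition \ref{Pp} is part 1 of Theorem \ref{Tmain}. For $p=3$ it gives part 3, because Proposition \ref{Peven} excludes $r=2$. For $p\geq5$ the two propositions show that $r$ is odd and at most $p$, but they do not determine it.
\end{rem}

\end{document}
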